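\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathcal{P}}
\DeclareMathOperator{\capc}{cap}
\DeclareMathOperator{\diam}{diam}

\title[Hausdorff continuity of logarithmic capacity]{Hausdorff continuity of logarithmic capacity\\ via finite configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalmykov and Kovalev proved that logarithmic capacity is continuous along a Hausdorff convergent sequence of uniformly perfect sets in $\R^m$, provided that the constants of uniform perfectness are bounded below by a power of the distance to the limit. We give a shorter proof, which consists of one induction on the number of edges of a finite graph, followed by Fatou's lemma. It needs no equilibrium measures, maximum principle, or local capacity estimates.
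\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A Hausdorff limit of compact sets can have much larger capacity than the sets
themselves, since every compact set is a limit of finite ones. Uniform
perfectness with a fixed constant prevents such a jump, as was shown by
Aseev~\cite{Aseev} for condensers and by Aseev and
Lazareva~\cite{AseevLazareva} for logarithmic capacity. Kalmykov and
Kovalev~\cite{KK22} let the constant degenerate, and in~\cite{KK26} they found
the optimal rate at which it may do so. The aim of this note is a simpler proof
of that result.

\begin{definition}
Given $\alpha\in(0,1)$, we call a compact set $F\subset\R^m$ of positive
diameter \emph{$\alpha$-uniformly perfect} if, whenever $a\in F$ and
$0<r\le\diam F$, some point $a'\in F$ satisfies $\alpha r\le|a-a'|\le r$.
\end{definition}

Throughout, $m\ge1$, the set $E\subset\R^m$ is compact and nonempty, and
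$E_n\subset\R^m$ are $\alpha_n$-uniformly perfect sets whose Hausdorff
distances $d_n=d_H(E_n,E)$ tend to zero. Indices for which $E_n=E$ play no role
and are discarded. As in~\cite{KK26}, put
\[
 A_n=\log\frac1{\alpha_n},\qquad t_n=\log\frac1{d_n}.
\]
With $\Prob(F)$ denoting the Borel probability measures on a compact set $F$,
energy and capacity are defined by
\[
 I(\mu)=\iint\log\frac1{|x-y|}\,d\mu(x)\,d\mu(y),\qquad
 \capc F=\sup_{\mu\in\Prob(F)}e^{-I(\mu)}.
\]
The planar criterion of~\cite{KK22} required $A_n$ to be at most a small
multiple of $t_n/\log t_n$. It was superseded by the following statement.

\begin{theorem}[{\cite[Theorem 1.2]{KK26}}]\label{thm-cap}
Suppose that $A_n\le Ct_n$ for some constant $C$ and all large $n$. Then
$\lim_n\capc E_n=\capc E$.
\end{theorem}

The proof in~\cite{KK26} builds a measure on $E_n$. It partitions $E$ by means
of a net and replaces the mass of each cell by the equilibrium measure of a
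nearby piece of $E_n$. The mutual energies of these measures are controlled by
a variational argument and a weak maximum principle. Their own energies are
controlled by Pommerenke's local capacity estimate~\cite{Pommerenke}, which is
proved there by constructing a Cantor measure.

In Section~\ref{sec-transfer} we move finitely many points from $E$ to $E_n$
instead. Points that are far apart stay far apart, and all the close pairs are
separated simultaneously by coin tossing (Lemma~\ref{lem-separate}). This one
lemma replaces the steps just listed. The only potential theory involved is the
classical equality of capacity and transfinite diameter, whose short proof is
recalled in Remark~\ref{rem-fekete}.

The last two sections are not needed for Theorem~\ref{thm-cap}.
Section~\ref{sec-circle} recovers the weaker condition that~\cite{KK26} gives
for circles and segments. Section~\ref{sec-sharp} records their example showing
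that $C$ cannot be allowed to grow. Their results on Riesz capacities and Green
functions are not treated here.

Several ideas below are borrowed. Using uniform perfectness to split a point in
two at successive scales goes back at least to Pommerenke~\cite{Pommerenke}.
Treating close and distant pairs separately, and passing to the limit under the
energy integral, follows~\cite[Theorem 2.2]{KK26}. The coin tossing is modeled
on the argument, usually credited to Erd\H{o}s, that every graph has a cut
containing at least half of its edges; see~\cite[Section 2.2]{AS}.

\section{Transfer of finite configurations}\label{sec-transfer}

For a nonempty compact set $F\subset\R^m$ and $N\ge2$, let
\[
 \delta_N(F)=\max_{x_1,\dots,x_N\in F}\
 \prod_{i<j}|x_i-x_j|^{2/(N(N-1))}.
\]
The Fekete--Szeg\H{o} theorem states that
\begin{equation}\label{eq-fekete}
 \capc F=\inf_{N\ge2}\delta_N(F);
\end{equation}
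see~\cite[Theorem 5.5.2]{Ransford} for the plane and~\cite[Sections 2--3]{FN}
for Choquet's general version. The product above is uniformly continuous on
bounded sets, so $\delta_N(E_n)\to\delta_N(E)$ for each $N$.
Hence~\eqref{eq-fekete} gives
\begin{equation}\label{eq-usc}
 \limsup_{n\to\infty}\capc E_n\le\capc E.
\end{equation}

The opposite inequality rests on the next lemma. In it the points $a_i$ may
coincide, and $|G|$ is the number of elements of $G$.

\begin{lemma}\label{lem-separate}
Let $F$ be $\alpha$-uniformly perfect and put $\eta=\alpha/12$. Let
$a_1,\dots,a_N\in F$, let $0<r\le\diam F$, and let $G$ be any set of pairs
$(i,j)$ with $1\le i<j\le N$. Then there are $y_1,\dots,y_N\in F$ such that
\[
 |y_i-a_i|\le r\quad\text{for all }i,\qquad
 \prod_{(i,j)\in G}|y_i-y_j|\ge(\eta^2r)^{|G|}.
\]
\end{lemma}

\begin{proof}
We use induction on $|G|$, for all $a_i$ and $r$ at once. If $G$ is empty, take
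$y_i=a_i$. Otherwise, uniform perfectness at radius $r/2$ gives $a_i'\in F$ with
$6\eta r\le|a_i-a_i'|\le r/2$. Choose $b_i\in\{a_i,a_i'\}$ by independent fair
coin tosses, and let
\[
 G'=\{(i,j)\in G\colon|b_i-b_j|<3\eta r\}.
\]
Whatever $b_j$ is, at most one of $a_i,a_i'$ is at distance less than
$3\eta r$ from it. So each pair in $G$ belongs to $G'$ with probability at most
$1/2$, and we can fix an outcome with $|G'|\le|G|/2$.

Apply the induction hypothesis to the points $b_i$, the radius $\eta r$, and
the set $G'$. The resulting points $y_i\in F$ satisfy $|y_i-b_i|\le\eta r$.
Thus $|y_i-a_i|\le r$, and $|y_i-y_j|\ge\eta r$ for $(i,j)\in G\setminus G'$.
Therefore
\[
 \prod_{(i,j)\in G}|y_i-y_j|
 \ge(\eta r)^{|G|-|G'|}\,(\eta^3r)^{|G'|}
 =(\eta r)^{|G|}\,\eta^{2|G'|}\ge(\eta^2r)^{|G|}.\qedhere
\]
\end{proof}

Put $\eta_n=\alpha_n/12$ and
\[
 \psi_n(u)=\max\{u-4d_n,\ \eta_n^2d_n\},\qquad u\ge0.
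\]

\begin{proposition}\label{prop-transfer}
If $d_n\le\diam E_n$, then every $\mu\in\Prob(E)$ satisfies
\begin{equation}\label{eq-transfer}
 \log\capc E_n\ge\iint\log\psi_n(|x-y|)\,d\mu(x)\,d\mu(y).
\end{equation}
\end{proposition}

\begin{proof}
Given $x_1,\dots,x_N\in E$, pick $a_i\in E_n$ with $|a_i-x_i|\le d_n$. Let $G$
consist of the pairs $i<j$ for which $\psi_n(|x_i-x_j|)=\eta_n^2d_n$, and let
$y_i\in E_n$ be given by Lemma~\ref{lem-separate} with $r=d_n$. Since
$|y_i-x_i|\le2d_n$, each pair outside $G$ has
$|y_i-y_j|\ge|x_i-x_j|-4d_n=\psi_n(|x_i-x_j|)$. Together with the bound of the
lemma for the pairs in $G$, this yields
\[
 \binom N2\log\delta_N(E_n)\ge\sum_{i<j}\log|y_i-y_j|
 \ge\sum_{i<j}\log\psi_n(|x_i-x_j|).
\]
The two outer expressions do not involve the points $y_i$. Integrate the
inequality between them against $d\mu(x_1)\cdots d\mu(x_N)$, divide by
$\binom N2$, and apply~\eqref{eq-fekete}.
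\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cap}]
By~\eqref{eq-usc}, it suffices to prove that
$\liminf_n\log\capc E_n\ge-I(\mu)$ for each $\mu\in\Prob(E)$ of finite energy.
If there is such a $\mu$, then $\diam E>0$, so~\eqref{eq-transfer} holds for
large $n$. The hypothesis provides $p\ge1$ with $\eta_n^2d_n\ge d_n^{\,p}$ for
large $n$. Then $\psi_n(u)\ge u/5$ when $u\ge5d_n$, and
$\psi_n(u)\ge d_n^{\,p}\ge(u/5)^p$ when $u<5d_n$. In both cases
\[
 \log\psi_n(u)\ge p\log\min\{1,u/5\}.
\]
For $u=|x-y|$ the right side is $(\mu\times\mu)$-integrable, because
$I(\mu)<\infty$. Since $\psi_n(u)\to u$, Fatou's lemma applied
to~\eqref{eq-transfer} gives $\liminf_n\log\capc E_n\ge-I(\mu)$.
\end{proof}

\begin{remark}\label{rem-fekete}
For completeness, here is the usual proof of~\eqref{eq-fekete}. Write
$c=\inf_N\delta_N(F)$. Integrating
$\sum_{i<j}\log|x_i-x_j|\le\binom N2\log\delta_N(F)$ against the $N$-fold
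product of $\mu\in\Prob(F)$ shows that $\capc F\le c$. Conversely, suppose
$c>0$, and let $\nu_N$ be uniformly distributed on $N$ points that realize
$\delta_N(F)$. For every real $M$,
\[
 \iint\min\Bigl\{M,\log\frac1{|x-y|}\Bigr\}\,d\nu_N(x)\,d\nu_N(y)
 \le\frac MN+\frac{N-1}N\log\frac1c.
\]
Passing to a subsequential weak limit $\nu\in\Prob(F)$ and then letting
$M\to\infty$, we get $I(\nu)\le\log(1/c)$.
\end{remark}

\section{Circles and segments}\label{sec-circle}

Proposition~\ref{prop-transfer} makes no assumption on the size of $A_n$, so it
can also take advantage of information about $E$. Let $Q_\mu(r)$ be the
$(\mu\times\mu)$-measure of the set $\{|x-y|\le r\}$.

\begin{corollary}\label{cor-growth}
If $\mu\in\Prob(E)$ has finite energy and $A_nQ_\mu(5d_n)\to0$, then
$\liminf_n\capc E_n\ge e^{-I(\mu)}$.
\end{corollary}

\begin{proof}
Let $f_n(u)=\psi_n(u)$ for $u>5d_n$ and $f_n(u)=\psi_n(u)/\eta_n^2$ for
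$u\le5d_n$. Then $f_n(u)\ge u/5$, and $f_n(u)\to u$ for $u>0$. The diagonal is
$(\mu\times\mu)$-null, so~\eqref{eq-transfer} and Fatou's lemma give
\[
 \liminf_{n\to\infty}\Bigl(\log\capc E_n+2(A_n+\log12)\,Q_\mu(5d_n)\Bigr)
 \ge-I(\mu).
\]
The second term in the parentheses tends to zero.
\end{proof}

On a circle or a nondegenerate segment, the minimal energy is approached by
measures of bounded density: normalized arclength in the first case, and
normalized truncations of the arcsine distribution in the second. Each of these
has $Q_\mu(r)=O(r)$. For such limit sets, therefore, $d_nA_n\to0$ already
implies $\capc E_n\to\capc E$. This is~\cite[Corollary 3.2]{KK26}.

\section{Sharpness of the rate}\label{sec-sharp}

For general $E$, the hypothesis of Theorem~\ref{thm-cap} cannot be weakened by
an unbounded factor. The example below is that of~\cite[Section 4]{KK26},
rewritten in terms of binary digits, and we claim no novelty for it.

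\begin{theorem}[{\cite[Theorem 1.3]{KK26}}]\label{thm-sharp}
For every nondecreasing unbounded $H\colon[1,\infty)\to(0,\infty)$, the sets
$E,E_n$ can be chosen in $[0,1]$ so that $A_n\le H(t_n)t_n$ and
$\capc E_n\le e^{-5}<\capc E$ for all $n$.
\end{theorem}

\begin{proof}
Take positive integers $k_1<k_2<\cdots$ with $H(2^{k_n-n})\ge6\cdot2^n$. Put
$w_{k_n}=2^{-n}$ and $w_k=0$ for all other $k$, so that $\sum_kw_k=1$. Define
\[
 \ell_k=3^{-k}\exp\Bigl(-\sum_{i\le k}2^iw_i\Bigr),\qquad
 E=\Bigl\{\sum_{k\ge1}\omega_k\ell_k\colon\omega_k\in\{0,1\}\Bigr\}\subset[0,1/2].
\]
Note that $\sum_{i>k}\ell_i\le\ell_k/2$. Let $\mu\in\Prob(E)$ correspond to
independent fair digits $\omega_k$. Two independent digit sequences first differ
in place $k$ with probability $2^{-k}$, and their sums are then at least
$\ell_k/2$ apart. Hence
\[
 I(\mu)\le\sum_{k\ge1}2^{-k}\log\frac2{\ell_k}=\log18+2<5.
\]

Fix $n$, and write $k=k_n$, $N=2^k$, $r=e^{-5N}$. Let $S\subset E$ be the set of
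sums $\sum_{i\le k}\omega_i\ell_i$, and let $E_n=S+[0,r]$. Since
$2^{k-n}\le\log(1/\ell_k)\le5N$, we have $r\le\ell_k$. Consequently
$E_n\subset[0,1]$, $d_n\le\ell_k$, and $t_n\ge2^{k-n}\ge1$. A finite union of
intervals of length $r$ in $[0,1]$ is $(r/2)$-uniformly perfect, so we may take
\[
 A_n=5N+\log2\le6\cdot2^n\cdot2^{k-n}\le H(t_n)t_n.
\]
Now split $E_n$ into at most $N$ Borel sets $P_i$ of diameter at most $r$. The
kernel is nonnegative on $[0,1]^2$, so each $\nu\in\Prob(E_n)$ has
$I(\nu)\ge5N\sum_i\nu(P_i)^2\ge5$ by the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
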